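# A short proof of the fixed point formula for Fourier transforms of regular semisimple coadjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libine expressed the Fourier transform of a regular semisimple coadjoint orbit as a sum over fixed points on the flag variety. The coefficients are local Euler characteristics attached to a Lagrangian cycle, and he described this cycle and the coefficients away from the boundary of one real orbit. We give short proofs of both results. The description of the cycle follows from connectedness. The formula follows from two linear homotopies of the orbit and one Gaussian integral.

## 1. The theorems

Let $G$ be a connected complex semisimple group defined over $\mathbb R$, let $G_{\mathbb R}=G(\mathbb R)^0$, and let $\lambda\in i\mathfrak g_{\mathbb R}^*$ be regular semisimple. The orbits $\Omega=G\lambda$ and $M=G_{\mathbb R}\lambda$ are closed in $\mathfrak g^*$, and $\dim_{\mathbb C}\Omega=\dim_{\mathbb R}M=2n$. On $\Omega$ put
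$$\sigma_\nu(Y\nu,Z\nu)=\nu([Y,Z]),\qquad \beta=\frac{\sigma^n}{(2\pi i)^n\,n!},$$
and orient $M$ by $\beta$. For $\varphi\in C_c^\infty(\mathfrak g_{\mathbb R})$ let $\hat\varphi(\nu)=\int e^{\nu(Z)}\varphi(Z)\,dZ$.

The Fourier transform of $M$ is the invariant eigendistribution $\varphi\mapsto\int_M\hat\varphi\,\beta$. By Harish-Chandra's regularity theorem [HC], it is a locally integrable function $F$, analytic on the regular semisimple set. The problem is to compute $F$.

**The flag variety.** Let $X$ be the flag variety, $\mathfrak b_x$ the Borel subalgebra at $x$, and $v_Z$ the holomorphic vector field generated by $Z\in\mathfrak g$. Identify $T_x^*X$ with $\mathfrak b_x^\perp\subset\mathfrak g^*$ by $\zeta(v_Z)=\zeta(Z)$, and with the real cotangent space by $\zeta\mapsto2\operatorname{Re}\zeta$.

Choose $o\in X$ fixed by the stabilizer of $\lambda$, and put
$$O=G_{\mathbb R}\,o,\qquad p:\Omega\to X,\quad p(g\lambda)=go.$$
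The fibre over $o$ is the orbit of $\lambda$ under $\exp[\mathfrak b_o,\mathfrak b_o]$. This orbit is closed, has dimension $n$, and lies in $\lambda+\mathfrak b_o^\perp$, so it equals $\lambda+\mathfrak b_o^\perp$. Thus $p$ is an equivariant affine bundle modelled on $T^*X$.

All points of $p^{-1}(x)$ have the same restriction to $\mathfrak b_x$. Fix a compact real form, and hence a Hermitian product on $\mathfrak g$. Let $\lambda_x\in p^{-1}(x)$ be the point vanishing on the orthogonal complement of $\mathfrak b_x$. Rossmann's twisted moment map is the real algebraic diffeomorphism
$$\mu_\lambda:T^*X\to\Omega,\qquad (x,\zeta)\mapsto\lambda_x+\zeta .$$

**The cycle.** Put $\Gamma=\mu_\lambda^{-1}(M)$ and $C=\lim_{s\to0^+}s\Gamma$. This means that the cycles $s\Gamma$, $0<s\le1$, sweep out a semialgebraic Borel–Moore chain with boundary $\Gamma-C$ [SV1, §3]. We have
$$\operatorname{Re}\zeta(v_Z)=-s\operatorname{Re}\lambda_x(Z)\qquad\text{for }(x,\zeta)\in s\Gamma,\ Z\in\mathfrak g_{\mathbb R}.\tag{1}$$
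So the conic cycle $C$ lies in the union of the conormal bundles of the finitely many $G_{\mathbb R}$-orbits, and is Lagrangian.

Let $\mathcal F$ be any $\mathbb R$-constructible complex with characteristic cycle $CC(\mathcal F)=C$, and let $\mathbb D\mathcal F$ be its Verdier dual. We fix the overall sign of $CC$ by giving $CC(\mathbb C_{\{x\}})=T_x^*X$ its complex orientation.

**The coefficients.** Fix a regular semisimple $Y\in\mathfrak g_{\mathbb R}$, and let $x$ be a zero of $v_Y$. Let $\mathfrak n$ be the sum of the root spaces, for the centralizer of $Y$, that are not in $\mathfrak b_x$. A basis of root vectors gives a chart $\mathbb C^n=\mathfrak n\to X$, $z\mapsto e^zx$, in which
$$v_Y(z)=Az,\qquad A=\operatorname{diag}(a_1,\dots,a_n),\quad a_j\ne0 .$$
The roots of $\mathfrak b_x$ take the values $-a_j$ at $Y$.

Let $N'$ be spanned by the coordinate axes with $\operatorname{Re}a_j<0$, together with any selection of those with $\operatorname{Re}a_j=0$. Define $N''$ likewise, using $\operatorname{Re}a_j>0$. For a constructible complex $\mathcal G$ with stalkwise Euler characteristic $\chi_{\mathcal G}$, put
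$$e(\mathcal G,N)=\chi\,R\Gamma_{\{x\}}(\mathcal G|_N)=\int_{N\cap\{|z|<\varepsilon\}}\chi_{\mathcal G}\,d\chi\qquad(0<\varepsilon\ll1).$$
Here $d\chi$ denotes integration against the compactly supported Euler characteristic $\chi_c$. Define $d_{Y,x}=e(\mathbb D\mathcal F,N'')$.

**Theorem A** (the theorem of [L, §4]).

1. *$C=T_O^*X+c$, where $T_O^*X$ is suitably oriented and the chain $c$ is supported over $\overline O\setminus O$. In particular, the support of $C$ over $O$ is $T_O^*X$.*
2. *$d_{Y,x}=0$ if $x\notin\overline O$, and $d_{Y,x}=\pm1$ if $x\in O$.*

**Theorem B** (the fixed point formula [L, (9)–(10)]). *We have $d_{Y,x}=e(\mathcal F,N')$ and*
$$F(Y)=\sum_{v_Y(x)=0}\frac{d_{Y,x}\,e^{\lambda_x(Y)}}{(-a_1)\cdots(-a_n)}.$$

*Conventions.* If one instead gives $CC(\mathbb C_X)$ its complex orientation, the denominator becomes $a_1\cdots a_n$, as in [SV2].

By Verdier duality, $e(\mathcal F,N')=\chi(R\Gamma_{N'}\mathbb D\mathcal F)_x$. This is the first expression in [L, (10)], where $N'$ is misprinted as $N''$; compare [SV2, (1.10b)]. Our definition of $d_{Y,x}$ is the second expression there.

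## 2. Earlier proofs and what is new

Harish-Chandra [HC] gave the shape of the formula, with undetermined constants. Rossmann [R1] computed it on a compact Cartan subalgebra; see also Vergne [V]. Rossmann also introduced the contour integrals used here [R2]. According to [L], he stated Theorem A(1) without proof.

I know two proofs of Theorem B with the coefficients above. Both start by replacing the integral over $M$ with one over the singular cycle $C$.

* Schmid and Vilonen [SV2] show that such an integral and the fixed point sum are the character of the same virtual representation.
* Libine [L] invokes his localization theorem [L1], generalized in [L2]. Its proof cuts the sheaf along Bruhat cells and deforms each characteristic cycle using the open embedding theorem of [SV1]. It then controls a double limit of truncated and regularized integrals.

What is new here is the proof. We keep the smooth manifold $M$, apply Stokes' theorem to two explicit linear homotopies, and evaluate a Gaussian (§4). The coefficients appear as degrees of explicit proper maps. A local computation then identifies them with $d_{Y,x}$ (§5). No representations, Bruhat decomposition, open embedding theorem or localization theorem are used.

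For Theorem A (§3), connectedness replaces the induction along a central series and the fibrewise comparison in [L]. We also justify the value $\pm1$, which [L] treats as immediate. This section is independent of §§4–5.

Several ideas are borrowed. The one-form $\theta$ below is the usual one from compact localization [BV]. Deforming the contour to gain absolute convergence appears in [L1]. Expanding a contour with intersection numbers as coefficients is the saddle point method [P]. The numbers $e(\mathcal G,N)$ come from Lefschetz theory [GM].

**Results quoted.** The regularity theorem is used as in [L, §2], to define $F$. We assume nothing about the form of $F$. Besides basic subanalytic geometry, including Fubini's theorem for $d\chi$, we use two standard facts about characteristic cycles.

**(CC1)** [KS, §§9.4, 9.7]. On every open set, $\chi_{\mathcal G}\mapsto CC(\mathcal G)$ is an isomorphism from constructible functions to conic subanalytic Lagrangian cycles, compatible with restriction. It sends the indicator function of a closed submanifold to its oriented conormal bundle. The cycle $CC(\mathbb D\mathcal G)$ is the image of $CC(\mathcal G)$ under $\zeta\mapsto-\zeta$.

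**(CC2)** Kashiwara's local index formula [KS, Theorem 9.5.6]. Let $q$ be a real polynomial on $\mathbb C^n$ with $q(0)=0$ and $dq(0)=0$. Suppose that near $0$ the graph of $dq$ meets the microsupport of $\mathcal G$ at most at the origin. Then its local intersection number with $CC(\mathcal G)$, that is, the local degree of $\zeta-\partial q(z)$ on $CC(\mathcal G)$, equals
$$\chi(R\Gamma_{\{q\ge0\}}\mathcal G)_0=\chi_{\mathcal G}(0)-\int_{\{\|z\|\le\varepsilon,\ q\le-\delta\}}\chi_{\mathcal G}\,d\chi\qquad(0<\delta\ll\varepsilon\ll1).$$
Here $\|\cdot\|$ is any semialgebraic norm. The case $\mathcal G=\mathbb C_{\{0\}}$ shows that the sign agrees with our normalization.

## 3. Proof of Theorem A

**(1)** Consider $P=p^{-1}(O)\cap i\mathfrak g_{\mathbb R}^*$. Its fibre over $o$ is $\lambda+(\mathfrak b_o^\perp\cap i\mathfrak g_{\mathbb R}^*)$, a translate of the conormal space to $O$. So $P$ is a $G_{\mathbb R}$-equivariant affine bundle modelled on $T_O^*X$, and is a connected manifold of dimension $2n$. Its points are regular, so every $G_{\mathbb R}$-orbit in $P$ has dimension $2n$ and is open. Hence $P=M$.

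It follows that $\Gamma=\tau+T_O^*X$ for a smooth section $\tau$ of $T^*X|_O$. Over the open set $X_0=X\setminus(\overline O\setminus O)$, in which $O$ is closed, the family $s\Gamma=s\tau+T_O^*X$ extends smoothly to $s=0$ with value $T_O^*X$. This proves (1).

**(2)** By (1) and (CC1), $\chi_{\mathbb D\mathcal F}=\pm1_O$ on $X_0$. So for $x\in X_0$ and a small open coordinate ball $B$,
$$d_{Y,x}=\pm\chi_c(O\cap N''\cap B).$$
This vanishes if $x\notin\overline O$.

Now let $x\in O$, and let $V\subset N''$ be spanned by the axes with $\operatorname{Re}a_j>0$. The elliptic part of $Y$ generates a compact torus in $G_{\mathbb R}$ that preserves $O$, $B$, $N''$ and $V$. It has no fixed point in $N''\setminus V$, so its orbits there have $\chi_c=0$. We may therefore replace $N''$ by $V$.

Let $\mathfrak u\subset\mathfrak g_{\mathbb R}$ be the expanding subalgebra of $\operatorname{ad}Y$, corresponding to the eigenvalues with positive real part. The points of $\exp(\mathfrak u)x$ tend to $x$ under $\exp(tY)$ as $t\to-\infty$. So near $x$ this orbit lies in $O\cap V$. Its tangent space is all of $T_xO\cap V$, because the surjection $\mathfrak g_{\mathbb R}\to T_xO$ intertwines $\operatorname{ad}Y$ and $A$.

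On the other hand, by the implicit function theorem, $O\cap V$ lies near $x$ in a manifold of dimension $\dim(T_xO\cap V)$. Hence $O\cap V$ is a manifold near $x$, and $\chi_c(O\cap V\cap B)=\pm1$. ∎

## 4. Localization

### The degrees

Choose a real algebraic Hermitian metric on $X$. Let $\theta=(\,\cdot\,,v_Y)$ be the section of $T^*X$ dual to $v_Y$, so that $\theta(v_Y)=|v_Y|^2$.

Choose $r_0\le\frac12$ so that the coordinate balls $B_x=\{|z|<r_0\}$ about the zeros of $v_Y$ have disjoint closures. Let $\psi=r_0^2-|z|^2$ on each $B_x$, and $\psi=0$ elsewhere. Writing covectors in the frame $dz_j$, define
$$\xi:T^*B_x\to\mathbb C^n,\qquad \xi(z,\zeta)=\zeta-\theta(z)/\psi(z).$$

This map is proper on every set $\{\operatorname{Re}\zeta(v_Y)\le K\}$. Indeed, on such a set $|v_Y|^2/\psi\le K+|\xi|\,|Az|$. A bound on $\xi$ therefore keeps $z$ away from $\partial B_x$, and then bounds $\zeta$.

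By (1), the part over $B_x$ of the chain joining $\Gamma$ to $C$ lies in such a set. So the following degrees, taken over $B_x$, are defined and equal:
$$m_x:=\deg(\xi|_\Gamma)=\deg(\xi|_C).\tag{2}$$
In this section we prove the formula of Theorem B with $m_x$ in place of $d_{Y,x}$.

We need the following form of Stokes' theorem; compare [SV2, Lemma 3.19].

**Lemma.** *Let $W$ be an oriented semialgebraic $(2n+1)$-manifold with boundary, and let $f:W\to\Omega$ be smooth, proper and semialgebraic. Suppose that $\operatorname{Re}\nu(Z)$ is bounded above for $\nu\in f(W)$ and $Z\in\operatorname{supp}\varphi$. Then $\int_{\partial W}f^*(\hat\varphi\beta)$ converges absolutely and vanishes.*

*Proof.* The form $\hat\varphi\beta$ is holomorphic of top degree, hence closed. Integration by parts gives $\hat\varphi(\nu)=O(|\nu|^{-N})$ on $f(W)$ for every $N$. The form $\beta$ is the restriction of a polynomial form on $\mathfrak g^*$.

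The volumes of $f(W)$ and $f(\partial W)$ in $\{|\nu|\le R\}$, counted with multiplicity, grow polynomially. This holds because the fibres of their coordinate projections have boundedly many isolated points. Now apply Stokes' theorem with a smooth cutoff $\kappa(\nu/R)$ and let $R\to\infty$. ∎

From now on, $\varphi$ is supported in a small neighbourhood $U$ of $Y$ in $\mathfrak g_{\mathbb R}$, and $Z$ ranges over $U$.

### Step 1: move along the fibres

The function $\psi+|v_Y|^2$ is positive on the compact space $X$. So we may choose $U$ such that $\psi+\operatorname{Re}\theta(v_Z)>0$ on $X$. Put
$$W=\{(\nu,t)\in M\times[0,\infty):t\psi\le1\},\qquad f(\nu,t)=\nu-t\theta,$$
where $\psi$ and $\theta$ are evaluated at $p(\nu)$. Then
$$\operatorname{Re}f(\nu,t)(Z)=-t\operatorname{Re}\theta(v_Z)\le t\psi\le1 .$$
The map $f$ is proper: a bound on $f$ bounds $t|v_Y|^2$, hence $t(\psi+|v_Y|^2)$, hence $t$ and $\nu$.

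The boundary of $W$ consists of $M\times\{0\}$ and the graphs $t=1/\psi$ over the sets $M_x=M\cap p^{-1}(B_x)$. The Lemma gives
$$\int_M\hat\varphi\beta=\sum_x\int_{M_x}f_x^*(\hat\varphi\beta),\qquad f_x(\nu)=\nu-\theta/\psi .\tag{3}$$

### Coordinates over a fixed point

Let $\nu_x\in p^{-1}(x)$ be the point vanishing on $\mathfrak n$. Over the chart at $x$, define holomorphic coordinates $(z,u)$ on $\Omega$ by
$$\nu=e^z\nu_x+\sum_ja_j^{-1}u_j\,dz_j .$$
With the dot denoting the bilinear product on $\mathbb C^n$, we have
$$\nu(Z)=h_Z(z)+u\cdot w_Z(z),\qquad h_Z(z)=(e^z\nu_x)(Z),\quad w_Z=A^{-1}v_Z .\tag{4}$$
Here $w_Y(z)=z$. Also $h_Y\equiv\lambda_x(Y)$, because $e^{-\operatorname{ad}z}Y\in Y+\mathfrak n$.

The definition of $\sigma$ says that $\sigma(Z\nu,\eta)=\eta(Z)$ for all $Z\in\mathfrak g$ and $\eta\in T_\nu\Omega$. If $\eta$ is tangent to a fibre of $p$, the right side is $\eta(p_*(Z\nu))$. Therefore $\sigma=\sum a_j^{-1}dz_j\wedge du_j$ plus terms in $dz_j\wedge dz_k$, and
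$$\beta=\prod_j\frac{dz_j\wedge du_j}{2\pi i\,a_j}.\tag{5}$$

The $u$-coordinate of $f_x$ is $A(\xi+b(z))$, where $b(z)=\lambda_{e^zx}-e^z\nu_x$ is bounded on $B_x$. So $u\circ f_x:M_x\to\mathbb C^n$ is proper of degree $m_x$.

### Step 2: move along the base

Put $\gamma(u)=-\bar u/\sqrt{1+|u|^2}$. Then $|\gamma(u)|<1$ and $u\cdot\gamma(u)\le1-|u|$. Deform $f_x=(z,u)$ through the maps $(z_s,u)$, where
$$z_s=(1-s)z+s\gamma(u),\qquad0\le s\le1 .$$
This homotopy is proper, since $u\circ f_x$ is proper and $|z_s|\le1$.

Shrink $U$ so that $w_Z-\mathrm{id}$ and its derivative have norm at most $\frac16$ on the unit ball. Since $|z|\le\frac12$ and $|\gamma(u)-z|\le\frac32$,
$$\operatorname{Re}\,u\cdot\bigl(w_Z(z_s)-w_Z(z)\bigr)\le s\Bigl(1-|u|+\tfrac12|u|+\tfrac16\cdot\tfrac32|u|\Bigr)\le1 .$$
The functions $h_Z$ are uniformly bounded on the unit ball. By (4) and Step 1, $\operatorname{Re}\nu(Z)$ is therefore bounded above along the homotopy, and the Lemma applies.

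At $s=1$ we have a map of degree $m_x$ into the graph $L_x=\{z=\gamma(u)\}$, which we orient by $u$. So (3) becomes
$$\int_M\hat\varphi\beta=\sum_xm_x\int_{L_x}\hat\varphi\beta .$$

### Step 3: a Gaussian integral

On $L_x$, formula (4) gives $\operatorname{Re}\nu(Z)\le\text{const}-\frac56|u|$. By Fubini's theorem,
$$F(Z)=\sum_xm_x\int_{L_x}e^{\nu(Z)}\beta\qquad(Z\in U).$$
Both sides are continuous, so we may put $Z=Y$.

Let $\rho=(1+|u|^2)^{-1/4}$ and $y=\rho u$. The map $u\mapsto y$ is an orientation-preserving diffeomorphism of $\mathbb C^n$. On $L_x$ we have $z=-\rho\bar y$, so
$$u\cdot z=-|y|^2,\qquad z\cdot du=-\bar y\cdot dy+|y|^2\,d\rho/\rho .$$
The last term is closed, because $\rho$ is a function of $|y|^2$. Hence $\sum dz_j\wedge du_j=\sum dy_j\wedge d\bar y_j$ on $L_x$. By (4) and (5),
$$\int_{L_x}e^{\nu(Y)}\beta=e^{\lambda_x(Y)}\prod_j\int_{\mathbb C}e^{-|y_j|^2}\,\frac{dy_j\wedge d\bar y_j}{2\pi i\,a_j}=\frac{e^{\lambda_x(Y)}}{(-a_1)\cdots(-a_n)} .$$
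This proves the fixed point formula with coefficients $m_x$.

## 5. The degrees are the Euler characteristics

It remains to show that $m_x=e(\mathcal F,N')=e(\mathbb D\mathcal F,N'')$. Write $z=(z',z'')$, where $z'$ consists of the coordinates of $N'$ and $z''$ of all the others. We apply (CC2) to
$$q=|z''|^2-c\,|z'|^{2k},$$
for a large integer $k$ and a generic $c\in(0,1)$.

**Choice of $k$.** The function
$$E(r,s)=\int_{\{|z'|=r,\ |z''|=s\}}\chi_{\mathcal F}\,d\chi$$
is constructible on the quadrant $r,s\ge0$. Distinct subanalytic arcs have finite order of contact. So for some $k\ge1$ and small $\varepsilon$, the function $E$ has a constant value $\ell$ on $\{0<r\le\varepsilon,\ s=0\}$, and is also constant on $\{0<r\le\varepsilon,\ 0<s<r^k\}$.

For $0<\delta\ll\varepsilon$, the region $\{r\le\varepsilon,\ s^2\le cr^{2k}-\delta\}$ of the quadrant is a closed curvilinear triangle. Its base lies in the first set and has $\chi_c=1$. The rest lies in the second set and has $\chi_c=0$. Using the norm $\max(|z'|,|z''|)$, we get
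$$\chi(R\Gamma_{\{q\ge0\}}\mathcal F)_0=\chi_{\mathcal F}(0)-\ell=\int_{[0,\varepsilon)}E(r,0)\,d\chi=e(\mathcal F,N').\tag{6}$$

**Choice of $c$.** The microsupport of $\mathcal F$ lies in the union of the conormal bundles of a subanalytic stratification. By Sard's theorem, choose $c$ to be a regular value of $g=|z''|^2/|z'|^{2k}$ on the part $z'\ne0$ of every stratum.

Near $0$, the restrictions of $q$ to the strata have finitely many critical values. So their critical points close to $0$ lie in $\{q=0\}$. On $\{q=0\}\setminus\{0\}$ we have $z'\ne0$, $g=c$ and $dq=|z'|^{2k}dg$, so no point there is critical. Thus (CC2) applies. By (6), the local degree of $\zeta-\partial q$ on $C$ is $e(\mathcal F,N')$.

**Comparison with $\xi$.** We have $\operatorname{Re}a_j\le0$ for the coordinates in $z'$ and $\operatorname{Re}a_j\ge0$ for the others. Hence $\operatorname{Re}\partial q(v_Y)\ge0$. For $0\le t<1$, the section
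$$\theta_t=(1-t)\,\theta/\psi+t\,\partial q$$
therefore vanishes at $0$ and satisfies $\operatorname{Re}\theta_t(v_Y)>0$ elsewhere on $B_x$.

By (1), $\operatorname{Re}\zeta(v_Y)=0$ on $C$. So on $C$ the map $\zeta-\theta_t$ can vanish only at the origin. For $t=1$ we have just shown that the same holds near the origin. Homotopy invariance of the local degree and (2) now give
$$m_x=\deg(\xi|_C)=e(\mathcal F,N').$$

**Duality.** The proof of the last equality used only that $\operatorname{Re}\zeta(v_Y)=0$ on $CC(\mathcal F)$. So it also applies to $(\mathbb D\mathcal F,-Y,N'')$ in place of $(\mathcal F,Y,N')$. By (CC1), this substitution changes the signs of both $\zeta$ and $\theta$, and so replaces $\xi|_C$ by $-\xi|_C$. Multiplication by $-1$ preserves the orientation of $\mathbb C^n$. Hence
$$m_x=e(\mathbb D\mathcal F,N'')=d_{Y,x}.$$
This completes the proof of Theorem B. ∎

## References

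[BV] N. Berline, M. Vergne, *Classes caractéristiques équivariantes. Formule de localisation en cohomologie équivariante*, C. R. Acad. Sci. Paris 295 (1982), 539–541.

[GM] M. Goresky, R. MacPherson, *Local contribution to the Lefschetz fixed point formula*, Invent. Math. 111 (1993), 1–33.

[HC] Harish-Chandra, *Invariant eigendistributions on a semisimple Lie algebra*, Publ. Math. IHÉS 27 (1965), 5–54.

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[L] M. Libine, *A fixed point localization formula for the Fourier transform of regular semisimple coadjoint orbits*, arXiv:math/0302352.

[L1] M. Libine, *A localization argument for characters of reductive Lie groups*, arXiv:math/0206019.

[L2] M. Libine, *Integrals of equivariant forms and a Gauss–Bonnet theorem for constructible sheaves*, arXiv:math/0306152.

[P] F. Pham, *Vanishing homologies and the $n$ variable saddlepoint method*, Proc. Sympos. Pure Math. 40, Part 2 (1983), 319–333.

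[R1] W. Rossmann, *Kirillov's character formula for reductive Lie groups*, Invent. Math. 48 (1978), 207–220.

[R2] W. Rossmann, *Invariant eigendistributions on a semisimple Lie algebra and homology classes on the conormal variety I*, J. Funct. Anal. 96 (1991), 130–154.

[SV1] W. Schmid, K. Vilonen, *Characteristic cycles of constructible sheaves*, Invent. Math. 124 (1996), 451–502.

[SV2] W. Schmid, K. Vilonen, *Two geometric character formulas for reductive Lie groups*, J. Amer. Math. Soc. 11 (1998), 799–867.

[V] M. Vergne, *On Rossmann's character formula for discrete series*, Invent. Math. 54 (1979), 11–14.
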